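\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{rems}[rem]{Remarks}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[Self-extensions for finite symplectic groups]{Self-extensions of irreducible modules for the finite symplectic groups}
\author{Claude}
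\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which irreducible modules of $\Sp_{2n}(p)$ in the defining characteristic have a nonsplit extension by themselves. For $p=2$ and $n\ge3$ we show that exactly one module does, namely the one of highest weight $(n-1,\ldots,1,0)$. For every odd $p$ we show that the space of self-extensions has dimension at most one, and we give a necessary condition for it to be nonzero in terms of a cap diagram attached to the highest weight. We prove that this condition is also sufficient when $p$ is large compared with $n$. No regularity assumption is made on the weight. This extends work of Humphreys, Tiep-Zalesskii, Bendel-Nakano-Pillen and Pillen.
\end{abstract}

\maketitle

\section*{Introduction}
An irreducible module for a reductive algebraic group has no nonsplit self-extensions, but an irreducible module for a finite group of Lie type in the defining characteristic can have them. For $\SL_2(p)$, $p$ odd, this happens for the highest weights $(p-3)/2$ and $(p-1)/2$, see \cite{AJL}. Humphreys \cite{H1} found examples for $\Sp_4(p)$, and Tiep and Zalesskii \cite{TZ} obtained examples for all $\Sp_{2n}(p)$, $p$ odd, from the Weil representations. Following Andersen's work on generic weights \cite{A2}, Bendel, Nakano and Pillen \cite{BNP1,BNP2} showed that for large $p$ the groups $\Sp_{2n}(p)$ are the only Chevalley groups with self-extensions, and that the last coordinate of the highest weight must then lie near $p/2$, in an interval whose length depends on $n$. Pillen \cite{P} constructed further families for odd $p$, some of them assuming Lusztig's conjecture. See \cite[Ch~12]{H2} for a survey.

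These results leave open the problem of saying exactly which irreducible $\Sp_{2n}(p)$-modules have self-extensions. We solve this problem for $p=2$ in every rank, and for all $p$ which are large compared with $n$. For the remaining odd primes we prove that our criterion is necessary, but we do not prove that it is sufficient.

Section~\ref{s.prelim} contains the notation, the definition of an \emph{admissible} weight, and the comparison between the finite and the algebraic group from \cite{BNP3}. That comparison bounds the space of self-extensions by a sum of terms, one for each dominant weight. In Section~\ref{s.rank_one} we show that at most one of these terms is nonzero and that it has dimension at most one, provided $p$ is odd or $n\ge3$. To do so we move an extension class for the Frobenius kernel around by the Weyl group until it is detected by a parabolic subgroup of semisimple rank one. No lower bound on $p$ is needed. In Section~\ref{s.natural} we show that admissibility is the condition for a certain primitive vector to exist in the tensor product with the natural module.

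In Section~\ref{s.odd} we treat odd $p$. Theorem~\ref{thm.odd} says that $L(\lambda)$ can only have a nonsplit self-extension if $\lambda$ is admissible, and that for large $p$ it then has one. Admissibility means that $\lambda_n\in\{(p-3)/2,(p-1)/2\}$ and that, among the first $n-1$ entries of $\lambda+\rho$, those congruent to $(p+1)/2$ modulo $p$ can be matched with distinct later entries congruent to $(p-1)/2$.

In Section~\ref{s.two} we treat $p=2$, where the answer is quite different. Theorem~\ref{thm.two} says that for $n\ge3$ the only irreducible module with a nonsplit self-extension is the one of highest weight $(n-1,\ldots,1,0)$, which has dimension $2^{n(n-1)}$. We are not aware of an earlier infinite family of examples in characteristic $2$.

\section{Preliminaries}\label{s.prelim}
\subsection{The symplectic group}
Our general reference is \cite[Part~II]{Jan}. We work over an algebraically closed field $k$ of characteristic $p>0$. Let $G=\Sp(V)$, where $V$ has the symplectic basis $e_1,\ldots,e_n,e_{-n},\ldots,e_{-1}$, and put $\Gamma=G(\mathbb F_p)=\Sp_{2n}(p)$. The diagonal torus $T$ acts on $e_a$ with weight $\ve_a$, where $\ve_{-a}=-\ve_a$. We identify the weight lattice with $\mathbb Z^n$ and write $|\cdot|$ for the Euclidean norm. The simple roots are $\alpha_i=\ve_i-\ve_{i+1}$ for $i<n$ and $\alpha_n=2\ve_n$, the fundamental weights are $\varpi_i=\ve_1+\cdots+\ve_i$, and $\rho=(n,\ldots,2,1)$. The dominance order is written $\le$. The Weyl group $W$ contains $-1$.

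Let $B=TU$ be the Borel subgroup of the \emph{positive} roots, let $P_i\supseteq B$ be the minimal parabolic subgroup of $\alpha_i$, and let $f_i\in\mf g={\rm Lie}(G)$ be a root vector for $-\alpha_i$. The first Frobenius kernels are $G_1$, $B_1$, $U_1$ and $(P_i)_1$, and $M^{(1)}$ is the Frobenius twist of a module $M$.

For $\nu$ dominant we have the irreducible, Weyl and induced modules $L(\nu)$, $\Delta(\nu)$ and $\nabla(\nu)$. Here $L(\nu)^*\cong L(\nu)$ and $\Delta(\nu)^*\cong\nabla(\nu)$. We have $\nabla(j\varpi_1)=S^jV$ and $\nabla(\varpi_2)=\bigwedge^2V/k\omega$, where $\omega=\sum_{i=1}^ne_i\wedge e_{-i}$. For a weight $\mu$ we put $\widehat Z(\mu)={\rm Dist}(G_1)\ot_{{\rm Dist}(B_1)}k_\mu$. This is a $G_1T$-module with an irreducible head $\widehat L(\mu)$, and $\widehat L(\mu+p\gamma)=\widehat L(\mu)\ot k_{p\gamma}$.

Throughout the paper $\lambda$ is a restricted dominant weight, so the integers
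$$a_i=\la\lambda,\alpha_i^\vee\ra=\lambda_i-\lambda_{i+1}\qquad(\lambda_{n+1}=0)$$
lie between $0$ and $p-1$. We put $L=L(\lambda)$ and fix a highest weight vector $v\in L$. By the theorems of Curtis and Steinberg, these modules restrict to the irreducible $k\Gamma$-modules, $L$ is irreducible for $G_1$, and $L^{U_1}=kv$.

\begin{lem}\label{lem.invariants}
Let $M$ be a finite dimensional $G$-module. The projection $L\ot M\to v\ot M$ along the other weight spaces of $L$ is injective on $(L\ot M)^{U_1}$. In particular, the $(\lambda+\xi)$-weight space of $(L\ot M)^{U_1}$ has dimension at most $\dim M_\xi$.
\end{lem}
\begin{proof}
A nonzero invariant is a nonzero $U_1$-homomorphism $M^*\to L$. Its image contains the $U_1$-socle $kv$ of $L$.
\end{proof}

\subsection{Arrow sequences and admissible weights}\label{ss.arrows}
Assume that $p$ is odd, and let $x_j\in\mathbb F_p$ be the residue of $(\lambda+\rho)_j$. We go through $j=1,\ldots,n-1$ in this order, writing $\vee$ when $x_j=\frac12$, writing $\land$ when $x_j=-\frac12$, and writing nothing otherwise. The result is the \emph{arrow sequence} of $\lambda$. The index $j=n$ is not used. As in \cite{BS} we draw caps on this sequence by treating $\vee$ as an opening and $\land$ as a closing bracket.

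\begin{defn}
The restricted weight $\lambda$ is \emph{admissible} if $\lambda_n$ equals $(p-3)/2$ or $(p-1)/2$, and every $\vee$ in its arrow sequence is the left end of a cap.
\end{defn}

The second condition says that each final segment of the sequence contains at least as many $\land$'s as $\vee$'s. For example, take $p=11$ and $n=4$. Then $(23,14,14,4)$ has arrow sequence ${\land}{\vee}{\land}$ and is admissible, whereas $(24,14,14,4)$ has arrow sequence ${\vee}{\vee}{\land}$ and is not. We put
$$\lambda'=\begin{cases}\lambda+\ve_n&\text{if }\lambda_n=(p-3)/2,\\ \lambda-\ve_n&\text{if }\lambda_n=(p-1)/2.\end{cases}$$
In both cases
\begin{equation}\label{eq.partner}
\lambda'=\lambda-(a_n+1)\alpha_n+p\ve_n\,.
\end{equation}
The weight $\lambda'$ fails to be dominant and restricted only if $a_{n-1}=0$ in the first case, or $a_{n-1}=p-1$ in the second. Then $x_{n-1}=\frac12$, so $\lambda$ is not admissible. Hence $\lambda\mapsto\lambda'$ is an involution on the set of admissible weights.

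\subsection{Induction from the finite group}\label{ss.induction}
Put $\mc G=\ind_\Gamma^Gk$. We need the following facts from \cite[Sect~2]{BNP3}. First,
\begin{equation}\label{eq.shapiro}
\Ext^i_\Gamma(L,L)\cong\Ext^i_G(L,L\ot\mc G)\,.
\end{equation}
Secondly, the Lang map identifies $\mc G$ with the $G\times G$-module $k[G]$, restricted along $(\id,F):G\to G\times G$, where $F$ is the Frobenius morphism. The good filtration of $k[G]$ therefore gives, for each finite saturated set $\pi$ of dominant weights, a submodule $\mc G_\pi$ which is filtered by the modules
$$\mc G(\nu)=\nabla(\nu)\ot\nabla(\nu)^{(1)},\qquad\nu\in\pi,$$
each occurring once. The quotient $\mc G/\mc G_\pi$ is filtered by the remaining $\mc G(\nu)$.

For a finite dimensional $G$-module $M$ we define the $G$-module $\mc E(M)$ by $\mc E(M)^{(1)}=\Ext^1_{G_1}(L,L\ot M)$. Its weight spaces are
$$\mc E(M)_\gamma=\Ext^1_{G_1T}(L\ot k_{p\gamma},L\ot M)\,.$$

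\begin{lem}\label{lem.sections}
Let $\nu$ be dominant. Then $\Hom_G(L,L\ot\mc G(\nu))=0$ unless $\nu=0$, and
$\Ext^1_G(L,L\ot\mc G(\nu))\cong\Hom_G\big(\Delta(\nu),\mc E(\nabla(\nu))\big)$.
\end{lem}
\begin{proof}
Define $H$ by $H^{(1)}=\Hom_{G_1}(L,L\ot\nabla(\nu))$. By Lemma~\ref{lem.invariants} each weight $\gamma$ of $H$ satisfies $p\gamma\le\nu$. If $\Ext^j_G(\Delta(\nu),H)\ne0$, then $H$ has a weight $\gamma\ge\nu$, with $\gamma\ne\nu$ if $j>0$. This gives $p\nu\le p\gamma\le\nu$, so $\nu=\gamma=0$ and $j=0$. The case $j=0$ gives the first assertion. The cases $j=1,2$ give the second, by the five term exact sequence for $G_1\trianglelefteq G$.
\end{proof}

\section{Reduction to rank one}\label{s.rank_one}
Andersen \cite{A1} used the action of the Weyl group on $\Ext^1_{G_1}(L,L)$ to study self-extensions for $G_1$. We use its action on $\mc E(M)$, where $M$ is a finite dimensional $G$-module.

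Let $L_i$ be the span of the $f_i^jv$, $0\le j\le a_i$. It is the sum of the weight spaces $L_{\lambda-j\alpha_i}$. So it is a $P_i$-submodule of $L$, and a direct summand for the Levi subgroup of $P_i$. Restriction and pull-back give maps
$$r:\mc E(M)\to\Ext^1_{B_1}(kv,L\ot M)\text{\quad and\quad}r_i:\mc E(M)\to\Ext^1_{(P_i)_1}(L_i,L\ot M)\,.$$
The map $r$ factors through $r_i$, and the kernel of $r_i$ is $P_i$-stable. For a weight $\gamma$ let $S(i,\gamma)$ be the space of all $m\in(L\ot M)^{U_1}$ of weight $\lambda+p\gamma-(a_i+1)\alpha_i$ with $f_i^{\,p-1-a_i}m=0$. This space is zero if $a_i=p-1$.

\begin{prop}\label{prop.detection}\
\begin{enumerate}[{\rm (i)}]
\item We have $\dim r_i(\mc E(M)_\gamma\cap\ker r)\le\dim S(i,\gamma)$.
\item Let $\nu$ be a dominant weight such that $M$ has no weight $>p\nu$, and let $0\ne z\in\mc E(M)_\nu$. Then there are an index $i$ and an $N_G(T)$-conjugate $\tilde z$ of $z$ with $r(\tilde z)=0$ and $r_i(\tilde z)\ne0$. In particular, $S(i,\gamma)\ne0$ for the weight $\gamma\in W\nu$ of $\tilde z$.
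\end{enumerate}
\end{prop}
\begin{proof}
(i).\ The module $Z_i={\rm Dist}((P_i)_1)\ot_{{\rm Dist}(B_1)}k_\lambda$ has the basis $f_i^j\ot1$, $0\le j<p$. Let $K_i$ be the kernel of $Z_i\to L_i$. It is generated by $f_i^{a_i+1}\ot1$, which is $U_1$-invariant and is killed by $f_i^{\,p-1-a_i}$. By Frobenius reciprocity we have an exact sequence of $T$-modules
$$\Hom_{(P_i)_1}(K_i,L\ot M)\to\Ext^1_{(P_i)_1}(L_i,L\ot M)\to\Ext^1_{B_1}(kv,L\ot M)\,.$$
Evaluation at the generator of $K_i$ embeds the $p\gamma$-weight space of the first term in $S(i,\gamma)$. This proves (i).

(ii).\ Each weight of $H^1(U_1,L\ot M)$ is strictly smaller than some weight of $L\ot M$. By the assumption on $M$ no weight of $L\ot M$ is $>\lambda+p\nu$. So $r$ vanishes on $\mc E(M)_\nu$.

Next we show that $r$ is injective on $\mc E(M)_{-\nu}$. We can identify $r$ with the pull-back along $\widehat Z(\lambda)\to L$. So a nonzero element of weight $-\nu$ in $\ker r$ comes from a nonzero $G_1T$-homomorphism $\rad\,\widehat Z(\lambda)\ot k_{-p\nu}\to L\ot M$. Its image contains a nonzero $U_1$-invariant weight vector. By Lemma~\ref{lem.invariants} the weight of this vector is $\lambda+\xi$ for a weight $\xi$ of $M$. Hence $\lambda+\xi<\lambda-p\nu$. But then $-\xi$ is a weight of $M$ which is $>p\nu$, a contradiction.

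Now choose a sequence of simple reflections which takes $\nu$ to $-\nu$, and apply representatives of them to $z$, one after the other. We get nonzero weight vectors $z=z_0,\ldots,z_l$ with $r(z_0)=0$ and $r(z_l)\ne0$. Pick $t$ with $r(z_t)=0$ and $r(z_{t+1})\ne0$, and let $\alpha_i$ be the simple root used in this step. Then $r_i(z_{t+1})\ne0$. Since $\ker r_i$ is $P_i$-stable, we also have $r_i(z_t)\ne0$. So we can take $\tilde z=z_t$.
\end{proof}

\begin{prop}\label{prop.one_term}
Assume that $p$ is odd or $n\ge3$. Let $\nu$ be dominant and assume that $\Ext^1_G(L,L\ot\mc G(\nu))\ne0$. Then this space is one dimensional, and
\begin{enumerate}[{\rm (i)}]
\item if $p$ is odd, then $\nu=\varpi_1$, $\lambda_n\in\{(p-3)/2,(p-1)/2\}$, and $L\ot V$ contains a nonzero $U_1$-invariant vector of weight $\lambda'$,
\item if $p=2$, then $\nu=2\varpi_1$ and $\lambda_n=0$.
\end{enumerate}
\end{prop}
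\begin{proof}
Take $M=\nabla(\nu)$. Its weights are $\le\nu\le p\nu$. By Lemma~\ref{lem.sections} there is a nonzero homomorphism $\Delta(\nu)\to\mc E(M)$, and we can apply Proposition~\ref{prop.detection}(ii) to the image of a highest weight vector. So there is a pair $(i,\gamma)$, $\gamma\in W\nu$, with $S(i,\gamma)\ne0$.

Consider any such pair. Then $a_i\le p-2$, and by Lemma~\ref{lem.invariants}
$$\xi=p\gamma-(a_i+1)\alpha_i$$
is a weight of $M$. So $\xi$ lies in the convex hull of $W\gamma$. It follows that $\gamma\ne0$ and
\begin{equation}\label{eq.triangle}
p|\gamma|\le|\xi|+(a_i+1)|\alpha_i|\le|\gamma|+(p-1)|\alpha_i|\,.
\end{equation}
Therefore $|\gamma|\le|\alpha_i|$.

First assume $|\gamma|<|\alpha_i|$. Then all coordinates of $\gamma$, and therefore of $\xi$, are $0$ or $\pm1$. If $\gamma_j\ne0$, then $p\gamma_j-\xi_j\ne0$, so the $j$-th coordinate of $\alpha_i$ is nonzero. Together with the bound on $|\gamma|$ this shows that $\gamma=\pm\ve_j$ for some $j$. So $M=V$ and $\xi=\pm\ve_l$ for some $l$. Now $p\gamma-\xi$ cannot have two nonzero coordinates with the same absolute value, so $i=n$. We conclude that $\gamma=\ve_n$, $\xi=\pm\ve_n$ and $2(\lambda_n+1)=p\mp1$. In particular $p$ is odd, and $\lambda+\xi=\lambda'$.

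Now assume $|\gamma|=|\alpha_i|$. Then we have equalities in \eqref{eq.triangle}, so $a_i=p-2$ and $\gamma=\xi=\alpha_i$. Let $0\ne m\in S(i,\gamma)$, so that $f_im=0$. The component of $m$ in $L_i\ot M$ is also killed by $f_i$, and it is nonzero by Lemma~\ref{lem.invariants}. It has the form $\sum_jf_i^jv\ot y_j$ with $y_j\in M_{(j+1)\alpha_i}$. The weights of $M$ have norm at most $|\alpha_i|$, so only $y_0$ is nonzero. Hence $f_iv=0$ and $f_iy_0=0$. The first equation gives $a_i=0$, so $p=2$ and $n\ge3$. If $i<n$, then $M=\bigwedge^2V/k\omega$ and $y_0$ is a nonzero multiple of $e_i\wedge e_{-i-1}$. But then $f_iy_0$ is a nonzero multiple of $e_i\wedge e_{-i}+e_{i+1}\wedge e_{-i-1}$, which is nonzero in $M$ because $n\ge3$. So $i=n$, $\nu=2\varpi_1$ and $\lambda_n=0$.

We have proved (i) and (ii). We have also seen that there is only one pair $(i,\gamma)$, and for this pair $\dim S(i,\gamma)\le\dim M_\xi=1$. Let $u$ span $\Delta(\nu)_\gamma$. By Proposition~\ref{prop.detection}(ii) every nonzero homomorphism $\varphi:\Delta(\nu)\to\mc E(M)$ satisfies $r\varphi(u)=0$ and $r_i\varphi(u)\ne0$. So $\varphi\mapsto r_i\varphi(u)$ is injective, and its image has dimension at most one by Proposition~\ref{prop.detection}(i).
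\end{proof}

\section{Tensoring with the natural module}\label{s.natural}
In this section $p$ is odd and $\lambda_n\in\{(p-3)/2,(p-1)/2\}$. For $a,b\in\{\pm1,\ldots,\pm n\}$ let $E_{ab}\in\End(V)$ be the matrix unit and put $F_{ab}=E_{ab}-{\rm sgn}(ab)E_{-b,-a}\in\mf g$. The Casimir tensor $\Omega=\frac12\sum_{a,b}F_{ab}\ot F_{ba}$ acts on $L\ot V$ as a $G$-endomorphism. If we write $w\in L\ot V$ as $\sum_aw_a\ot e_a$, then
$$(\Omega w)_b=\sum_aF_{ab}w_a\,.$$
Put $Y=\Omega+n+\frac12$. Let $A$ be the $\lambda'$-weight space of $L\ot V$, let $N\subseteq A$ be the generalised kernel of $Y$ on $A$, and let $J\subseteq A$ be the space of $U_1$-invariant vectors.

\begin{prop}\label{prop.primitive}
We have $J\ne0$ if and only if $\lambda$ is admissible. In that case $J=Y^sN$ and $Y^{s+1}N=0$, where $s$ is the number of $\land$'s minus the number of $\vee$'s in the arrow sequence of $\lambda$.
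\end{prop}
\begin{proof}
We use induction on $n$. Let $n=1$. Then $\lambda$ is admissible, $s=0$, and $Y$ acts on $v\ot e_1$ by $\lambda_1+\frac32$. If $\lambda_1=(p-3)/2$, then this scalar is zero and $v\ot e_1$ spans $A=N=J$. If $\lambda_1=(p-1)/2$, then $\dim A=2$ and $\dim J=1$. The vector $f_1(v\ot e_1)\in A$ is an eigenvector with eigenvalue $1$. The space $J$ is $Y$-stable and spanned by a vector $w$ with $w_{-1}=v$ and $F_{1,-1}w_1=-2v$. So $(\Omega w)_{-1}=-(\lambda_1+2)v$ and $Yw=0$. Again $J=N$.

Let $n\ge2$ and $I=\{\pm2,\ldots,\pm n\}$. The sum $L^\flat$ of the weight spaces of $L$ with first coordinate $\lambda_1$ is the irreducible $\Sp_{2n-2}$-module of highest weight $\lambda^\flat=(\lambda_2,\ldots,\lambda_n)$, see \cite[II.2.11]{Jan}. We mark the objects attached to it with $\flat$. In particular $Y^\flat=\Omega^\flat+n-\frac12$. Put $c=\lambda_1+n-\frac12=x_1-\frac12$.

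For $w\in A$ we have $w_{-1}=0$ and $w_a\in L^\flat$ for $a\in I$, and the weight of $w_1$ has first coordinate $\lambda_1-1$. We define two elements of $A^\flat$ by
$$w^\flat=\sum_{a\in I}w_a\ot e_a\text{\quad and\quad}\partial w=-\sum_{a\in I}F_{1a}w_1\ot e_a\,.$$
Consider the sum of the weight spaces of $L$ with first coordinate $\lambda_1-1$. The vectors in it which are killed by all $F_{1a}$, $a\in I$, form a $U_1$-submodule. It does not contain $v$, so it is zero. Therefore $w\mapsto(w^\flat,\partial w)$ is injective. By the PBW theorem the possible components $w_1$ are the vectors $\sum_{b\in I}F_{b1}u_b$ with $u\in A^\flat$. Since $[F_{1a},F_{b1}]=\delta_{ab}F_{11}-F_{ba}$ for $a,b\in I$, we then have
$$\partial w=(\Omega^\flat-\lambda_1)u=(Y^\flat-c)u\,.$$
So $w\mapsto(w^\flat,\partial w)$ identifies $A$ with $A^\flat\oplus(Y^\flat-c)A^\flat$.

We have $(\Omega w)^\flat=\Omega^\flat w^\flat-\partial w$ and $(\Omega w)_1=(\lambda_1-1)w_1+\sum_{a\in I}F_{a1}w_a$. Under our identification this becomes
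\begin{equation}\label{eq.Y}
Y(y,d)=\big((Y^\flat+1)y-d,\ (Y^\flat-c)y+cd\big)\,.
\end{equation}
Let $A_0=\{(d,d)\,|\,d\in(Y^\flat-c)A^\flat\}$. By \eqref{eq.Y} we have $Y(d,d)=(Y^\flat d,Y^\flat d)$, and both components of $(Y-c-1)(y,d)$ equal $(Y^\flat-c)y-d$. Hence $A_0=(Y-c-1)A$. Taking generalised kernels, we find that $w\mapsto w^\flat$ is an isomorphism
\begin{equation}\label{eq.recursion}
(Y-c-1)N\stackrel{\sim}{\longrightarrow}(Y^\flat-c)N^\flat
\end{equation}
which intertwines $Y$ and $Y^\flat$.

Let $w\in L\ot V$ be any vector whose weight has first coordinate $\lambda_1$. Then $F_{1,-1}w=0$, and $F_{1a}w=(F_{1a}w_1+w_a)\ot e_1$ for $a\in I$. On the span of those $w$ which are killed by all these $F_{1a}$, the map $w\mapsto w^\flat$ is injective and $\Sp_{2n-2}$-equivariant. The intersection of this span with $A$ is $A_0$. It follows that $w\mapsto w^\flat$ maps $J$ isomorphically onto $J^\flat\cap(Y^\flat-c)A^\flat$.

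If $\lambda^\flat$ is not admissible, then neither is $\lambda$, and $J^\flat=0$ gives $J=0$. So assume that $\lambda^\flat$ is admissible, and put $t=s^\flat$. Then $0\ne J^\flat=(Y^\flat)^tN^\flat$ and $(Y^\flat)^{t+1}N^\flat=0$, and $J$ corresponds under \eqref{eq.recursion} to $J^\flat\cap(Y^\flat-c)N^\flat$. There are three cases.

If $x_1\ne\pm\frac12$, then $c\ne0,-1$, and \eqref{eq.recursion} reads $N\cong N^\flat$. Here $\lambda$ is admissible and $s=t$, and the assertion follows.

If $x_1=-\frac12$, then $c=-1$, and \eqref{eq.recursion} reads $YN\cong N^\flat$. Here $\lambda$ is admissible and $s=t+1$, and the assertion follows.

If $x_1=\frac12$, then $c=0$, and \eqref{eq.recursion} reads $N\cong Y^\flat N^\flat$. For $t=0$ the weight $\lambda$ is not admissible, and $J=0$ because $Y^\flat N^\flat=0$. For $t\ge1$ the weight $\lambda$ is admissible, $s=t-1$, and $J^\flat\subseteq Y^\flat N^\flat$. So $0\ne J=Y^{t-1}N$ and $Y^tN=0$.
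\end{proof}

\begin{cor}\label{cor.embedding}
If $\lambda$ is admissible, then $L(\lambda')$ embeds in $L(\lambda)\ot V$.
\end{cor}
\begin{proof}
The group $U$ acts on $(L\ot V)^{U_1}$ through $U/U_1$. By Lemma~\ref{lem.invariants} no two weights of this space are congruent modulo $p$, so the action is trivial. Proposition~\ref{prop.primitive} therefore gives a nonzero homomorphism $\Delta(\lambda')\to L(\lambda)\ot V$. Equivalently, it gives a nonzero invariant linear form on $\Delta(\lambda)\ot\Delta(\lambda')\ot V$ which factors through $L(\lambda)\ot\Delta(\lambda')\ot V$. Since $\lambda'$ is admissible too, there is also one which factors through $\Delta(\lambda)\ot L(\lambda')\ot V$.

The space of invariant forms is $\Hom_G(\Delta(\lambda'),\nabla(\lambda)\ot V)$. Its dimension is the multiplicity of $\nabla(\lambda')$ in a good filtration of $\nabla(\lambda)\ot V$, which is one. So the two forms are proportional, and they factor through $L(\lambda)\ot L(\lambda')\ot V$.
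\end{proof}

\begin{rems}
1.\ When $\lambda'=\lambda+\ve_n$, the first assertion of Proposition~\ref{prop.primitive} only involves the Levi subgroup $\GL_n$. It is then a case of the rule of Kleshchev and Brundan-Kleshchev in terms of conormal nodes \cite{Kl,BK}. We needed a proof which also covers $\lambda'=\lambda-\ve_n$.\\
2.\ In the arrow diagrams of Li and Tange \cite{LT} the residues $\pm\frac12$ share the last node, and $\lambda\mapsto\lambda'$ reverses an arrow there. For weights with small hook lengths and a single arrow at that node, this is one of their translation equivalences.
\end{rems}

\section{Odd characteristic}\label{s.odd}
Call $p$ \emph{large} for $G$ if $p>2n$ and Lusztig's character formula holds for all restricted weights of $G$. For fixed $n$ all but finitely many primes are large, by Andersen, Jantzen and Soergel \cite{AJS}; Fiebig \cite{F} gives an explicit bound. We need only one consequence of this hypothesis. For a $p$-regular weight $\mu$ put $d(\mu)=\sum_{\beta>0}\lfloor\la\mu+\rho,\beta^\vee\ra/p\rfloor$. By Andersen and Kaneda \cite{AK}, see also \cite{AbK}, for large $p$ the multiplicity of $\widehat L(\eta)$ in $\rad^i\widehat Z(\mu)/\rad^{i+1}\widehat Z(\mu)$ is the coefficient of $q^{(d(\mu)-d(\eta)-i)/2}$ in a periodic inverse Kazhdan-Lusztig polynomial. In particular,
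\begin{equation}\label{eq.loewy}
[\rad^i\widehat Z(\mu)/\rad^{i+1}\widehat Z(\mu):\widehat L(\eta)]\ne0\quad\Longrightarrow\quad i\le d(\mu)-d(\eta)\,.
\end{equation}

\begin{lem}\label{lem.length_two}
Assume that $p$ is large and $a_n\le p-2$. Then $\widehat Z(\lambda)$ has a quotient of length two with composition factors $L$ and $\widehat L(\lambda-(a_n+1)\alpha_n)$.
\end{lem}
\begin{proof}
Let $\sigma\in W$ be the reflection in $\alpha_n$, so $\sigma\cdot\lambda=\lambda-(a_n+1)\alpha_n$ for the dot action. Let $C$ be the alcove whose upper closure contains $\lambda$, and let $\mu$ be a weight in $C$. Then $0<\la\mu+\rho,\alpha_n^\vee\ra<p$. The vector $f_n^{\mu_n+1}\ot1\in\widehat Z(\mu)$ is nonzero and $U_1$-invariant, so $\widehat L(\sigma\cdot\mu)$ is a composition factor of $\rad\,\widehat Z(\mu)$. Since $\sigma$ permutes the positive roots other than $\alpha_n$, we have $d(\mu)-d(\sigma\cdot\mu)=1$. By \eqref{eq.loewy}, $\widehat Z(\mu)$ has a quotient of length two with factors $\widehat L(\mu)$ and $\widehat L(\sigma\cdot\mu)$.

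The same property of $\sigma$, together with $0<\la\lambda+\rho,\alpha_n^\vee\ra<p$, shows that $\sigma\cdot\lambda$ is in the upper closure of $\sigma\cdot C$. By \cite[II.9.22]{Jan} the exact translation functor from the linkage class of $\mu$ to that of $\lambda$ sends $\widehat Z(\mu)$, $\widehat L(\mu)$ and $\widehat L(\sigma\cdot\mu)$ to $\widehat Z(\lambda)$, $L$ and $\widehat L(\sigma\cdot\lambda)$. Applying it to the above quotient gives the result.
\end{proof}

\begin{thm}\label{thm.odd}
Let $p$ be odd, let $\Gamma=\Sp_{2n}(p)$ and let $\lambda$ be a restricted weight.
\begin{enumerate}[{\rm (i)}]
\item The space $\Ext^1_\Gamma(L(\lambda),L(\lambda))$ has dimension at most one, and it is zero unless $\lambda$ is admissible.
\item If $p$ is large for $G$, then $\Ext^1_\Gamma(L(\lambda),L(\lambda))\cong k$ for every admissible $\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
(i).\ The weights $0$ and $\varpi_1$ are both minimal among the dominant weights, so $\mc G_{\{0,\varpi_1\}}=k\oplus\mc G(\varpi_1)$. By Lemma~\ref{lem.sections} and Proposition~\ref{prop.one_term}, the functors $\Hom_G(L,L\ot-)$ and $\Ext^1_G(L,L\ot-)$ vanish on all sections of $\mc G/\mc G_{\{0,\varpi_1\}}$. They commute with direct limits, so they vanish on this quotient. As $\Ext^1_G(L,L)=0$, we get from \eqref{eq.shapiro} that
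\begin{equation}\label{eq.odd}
\Ext^1_\Gamma(L,L)\cong\Ext^1_G(L,L\ot\mc G(\varpi_1))\cong\Hom_G(V,\mc E(V))\,.
\end{equation}
Now apply Propositions~\ref{prop.one_term} and \ref{prop.primitive}.

(ii).\ As in \cite{H1} and \cite{P}, we combine an extension between $L(\lambda)$ and $L(\lambda')$ with a map $L(\lambda')\to L(\lambda)\ot V$. By Lemma~\ref{lem.length_two} and \eqref{eq.partner} there is an exact sequence of $G_1T$-modules
$$0\to L(\lambda')\to Q\to L\ot k_{p\ve_n}\to0\,,$$
where $Q$ is generated by a $U_1$-invariant vector of weight $\lambda+p\ve_n$. Since $p\ve_n$ is not a weight of $V$, Lemma~\ref{lem.invariants} shows that $\Hom_{G_1T}(Q,L\ot V)=0$. So the embedding from Corollary~\ref{cor.embedding} does not extend to $Q$, and the push-out of the sequence along it does not split. Therefore $\mc E(V)\ne0$.

Let $L(\nu)$ be an irreducible submodule of $\mc E(V)$. No weight of $V$ is strictly greater than a dominant weight, so Proposition~\ref{prop.detection}(ii) applies. It gives $p\gamma-(a_i+1)\alpha_i=\pm\ve_l$ for some $\gamma\in W\nu$, some $l$, and some $i$ with $a_i\le p-2$. Reducing modulo $p$ we see that $i=l=n$. So $\gamma=j\ve_n$ with $pj=2(a_n+1)\pm1$, which forces $j=1$. Thus $V$ embeds in $\mc E(V)$, and \eqref{eq.odd} finishes the proof.
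\end{proof}

\begin{cor}
If $p$ is large for $G$, then the number of irreducible $k\Gamma$-modules with a nonsplit self-extension is
$$2\sum_{m=0}^{n-1}\binom{n-1}{m}\binom{m}{\lfloor m/2\rfloor}(p-2)^{n-1-m}\,.$$
For every odd $p$ this expression is an upper bound.
\end{cor}
\begin{proof}
There are two choices for $\lambda_n$. For each of them, $\lambda\mapsto(x_1,\ldots,x_{n-1})$ is a bijection from the restricted weights with this last coordinate to $\mathbb F_p^{n-1}$. By the ballot theorem there are $\binom{m}{\lfloor m/2\rfloor}$ arrow sequences of length $m$ in which each $\vee$ is on a cap.
\end{proof}

\begin{rems}
1.\ If $\lambda$ is $p$-regular and $x_n=\pm\frac12$, then the arrow sequence is empty. So for $p$-regular weights admissibility is just the condition on $\lambda_n$. Self-extensions for weights of this kind were constructed in \cite{P} from Lusztig's conjecture. The caps decide what happens for the singular weights.\\
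2.\ Largeness of $p$ was only used in Lemma~\ref{lem.length_two}. So for any odd $p$, the module $L(\lambda)$ has a nonsplit self-extension if $\lambda$ is admissible and satisfies the conclusion of that lemma. We do not know whether all admissible weights satisfy it.
\end{rems}

\section{Characteristic two}\label{s.two}
In this section $p=2$ and $n\ge3$. The set $\pi=\{0,\varpi_2,2\varpi_1\}$ is saturated. As in the proof of Theorem~\ref{thm.odd}(i), Lemma~\ref{lem.sections} and Proposition~\ref{prop.one_term} give $\Ext^1_\Gamma(L,L)\cong\Ext^1_G(L,L\ot\mc G_\pi)$. They also give $\Ext^1_G(L,L\ot\mc G_{\{0,\varpi_2\}})=0$. So we have an exact sequence
\begin{equation}\label{eq.two}
0\to\Ext^1_\Gamma(L,L)\to\Ext^1_G(L,L\ot\mc G(2\varpi_1))\to\Ext^2_G(L,L\ot\mc G_{\{0,\varpi_2\}})\,.
\end{equation}
The middle term is zero if $\lambda_n=1$ and has dimension at most one if $\lambda_n=0$. We begin by finding a generator.

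Identify $V^{(1)}$ with the span of the squares $y_a=e_a^2$ in $S^2V$. The connecting map of $0\to V^{(1)}\to S^2V\to\bigwedge^2V\to0$ sends $\omega$ to a class in $H^1(G,V^{(1)})$. Let $\theta\in H^1(G,\mc G(2\varpi_1))$ be the image of this class under the $G$-homomorphism
$$V^{(1)}\to S^2V\ot S^2(V^{(1)})=\mc G(2\varpi_1),\qquad y\mapsto\sum_ae_a^2\ot y_{-a}y\,.$$
The element $\sum_{i=1}^ne_ie_{-i}\in S^2V$ lifts $\omega$. It is killed by the short root vectors, and the long root vector $E_b:e_{-b}\mapsto e_b$ sends it to $y_b$. So on $\mf g$ the class $\theta$ is represented by a cocycle, again denoted $\theta$, with
\begin{equation}\label{eq.theta}
\theta(D)=0\text{ for each short root vector }D,\qquad\theta(E_b)=\sum_ae_a^2\ot y_{-a}y_b\,.
\end{equation}

We will use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $H$ be a subgroup scheme of the derived group of a standard Levi subgroup whose simple roots $\alpha_i$ all have $a_i=0$. Then $kv$ is a trivial direct summand of the $H$-module $L$. So there is an $H$-homomorphism $\End(L)\to k$ which sends $\id_L$ to $1$.
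\end{itemize}

\begin{lem}\label{lem.generator}
If $\lambda_n=0$, then $\id_L\ot\theta$ is nonzero, so it spans the middle term of \eqref{eq.two}.
\end{lem}
\begin{proof}
By $(*)$ it is enough to show that $\theta$ is nonzero on the height one subgroup with Lie algebra $kE_n$. This subgroup acts trivially on $S^2(V^{(1)})$. The coefficient of $y_{-1}y_n$ in $\theta(E_n)$ is $e_1^2$. It is not in $E_nS^2V$, since $2\ve_1-2\ve_n$ is not a weight of $S^2V$.
\end{proof}

\begin{lem}\label{lem.obstructed}
If $\lambda_n=0$ and $a_i=0$ for some $i<n$, then $\id_L\ot\theta$ does not lift to $\Ext^1_G(L,L\ot\mc G_\pi)$.
\end{lem}
\begin{proof}
Put $a=i+1$. Put $b=n$ if $i\le n-2$, and $b=n-1$ if $i=n-1$. Let $D$ be the root vector for $\alpha_i$ with $De_{i+1}=e_i$ and $De_{-i}=e_{-i-1}$, and let $E=E_b$. Then $D$ and $E$ commute and have square zero. Let $H$ be the height one subgroup with Lie algebra $kD\oplus kE$. It lies in the derived group of the Levi subgroup with simple roots $\alpha_i$ and $\alpha_n$. If $\id_L\ot\theta$ lifts, then by $(*)$ the restriction of $\theta$ to $H$ lifts to $H^1(H,\mc G_\pi)$. We show that this is impossible.

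The group $G_1$ acts on $\mc G_\pi\subseteq k[G]$ through the first factor of $G\times G$. So the weight spaces for the torus of the second factor are $G_1T$-summands. Let $R$ be the one of weight $\ve_b-\ve_a$. This weight is a short root, so it has multiplicity one in $S^2V$ and in $\nabla(\varpi_2)$. Hence $R$ has dimension $4n^2-1$, and it maps onto the summand $S^2V\ot y_{-a}y_b$ of $\mc G(2\varpi_1)$.

Multiplying matrix coefficients gives a map $V\ot V\to R$, equivariant for the first factor of $G\times G$. It sends $w\ot w'$ to the function $g\mapsto(w,ge_{-a})(w',ge_b)$, where $(-,-)$ is the symplectic form. The pairs $(ge_{-a},ge_b)$ are dense in the irreducible hypersurface of orthogonal pairs in $V\times V$. So the kernel of the map is $k\omega$, where we embed $\bigwedge^2V$ in $V\ot V$ by $w\wedge w'\mapsto w\ot w'+w'\ot w$. Comparing dimensions we get $R\cong(V\ot V)/k\omega$. As $\Hom_G(V\ot V,S^2V)$ is one dimensional, we may assume that $R\to S^2V$ is the canonical map.

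Suppose now that $\theta|_H$ lifts. By \eqref{eq.theta}, after adding a coboundary, there is an $H$-cocycle $u$ with values in $R$ such that $u(D)$ maps to $0$ and $u(E)$ maps to $e_a^2$ in $S^2V$. The relations $D^2=0$ and $DE=ED$ give
$$Du(D)=0\text{\quad and\quad}Du(E)=Eu(D)\,.$$
Since $T$ normalises $H$, we may replace $u$ by a weight component. Then $u(E)=e_a\ot e_a$, and $u(D)\in\bigwedge^2V/k\omega$ has weight $\ve_i+\ve_{i+1}-2\ve_b$.

If $i\le n-2$, then this is not a weight of $\bigwedge^2V$, so $u(D)=0$. If $i=n-1$, then $u(D)$ is a multiple of $e_{i+1}\wedge e_{-i}$. But $D(e_{i+1}\wedge e_{-i})=e_i\wedge e_{-i}+e_{i+1}\wedge e_{-i-1}$ is not in $k\omega$, because $n\ge3$. So again $u(D)=0$. In both cases we obtain the contradiction $0=Du(E)=e_i\wedge e_{i+1}$.
\end{proof}

\begin{lem}\label{lem.unobstructed}
If $\lambda=\varpi_1+\cdots+\varpi_{n-1}$, then $\Ext^2_G(L,L\ot\mc G(\nu))=0$ for $\nu\in\{0,\varpi_2\}$.
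\end{lem}
\begin{proof}
Let $G_\tau\subseteq G_1$ be the kernel of the special isogeny $G\to\Spin_{2n+1}$, see \cite{DS}. Its Lie algebra is generated by the short root vectors. The weights of $G/G_\tau$ are the weights of $G$ whose coordinates all have the same parity. By \cite[Thm~11.1]{St} the module $L$ is irreducible for $G_\tau$. Furthermore, $G_\tau$ is the image of the first Frobenius kernel of $\Spin_{2n}$ under $\Spin_{2n}\to{\rm SO}_{2n}\subseteq G$. Since $\lambda=(n-1,\ldots,1,0)$ is the half sum of the positive roots of type $D_n$, the module $L$ is the Steinberg module of $\Spin_{2n}$. In particular it is projective for $G_\tau$.

Put $M=\Hom_{G_\tau}(L,L\ot\nabla(\nu))$. Then $L\ot M$ embeds in $L\ot\nabla(\nu)$, so the dominant weights of $M$ are $\le\varpi_2$. As $n\ge3$, the weight $\varpi_2$ is not a weight of $G/G_\tau$. So $G$ acts trivially on $M$, and
$$\Ext^2_G(L,L\ot\mc G(\nu))\cong M\ot H^2(G/G_\tau,\nabla(\nu)^{(1)})\,.$$

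Now put $K=G_1/G_\tau$. Its Lie algebra has a basis consisting of the images of the $2n$ long root vectors $E_b$ and the common image of the $[E_b,E_{-b}]$. The last element is central and toral. So $K$ is an extension of a product of $2n$ copies of the Frobenius kernel of $\mathbb G_a$ by a central $\mu_2$. In characteristic $2$ this means that $H^*(K,k)$ is the symmetric algebra on $H^1(K,k)$, see \cite[I.4.27]{Jan}. The weights of $H^1(K,k)$ are the long roots, so $H^1(K,k)\cong V^{(1)}$. The Lyndon-Hochschild-Serre spectral sequence for $K\trianglelefteq G/G_\tau$ therefore has the form
$$E_2^{ij}=H^i(G,S^jV\ot\nabla(\nu))=\Ext^i_G(\Delta(\nu),\nabla(j\varpi_1))\ \Rightarrow\ H^{i+j}(G/G_\tau,\nabla(\nu)^{(1)})\,.$$
By \cite[II.4.13]{Jan} the term $E_2^{ij}$ is zero unless $i=0$ and $\nu=j\varpi_1$. Since $\nu\ne2\varpi_1$, all terms with $i+j=2$ vanish.
\end{proof}

\begin{thm}\label{thm.two}
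Let $\Gamma=\Sp_{2n}(2)$ with $n\ge3$, and let $\lambda$ be a restricted weight. Then
$$\Ext^1_\Gamma(L(\lambda),L(\lambda))\cong\begin{cases}k&\text{if }\lambda=\varpi_1+\cdots+\varpi_{n-1},\\0&\text{otherwise.}\end{cases}$$
\end{thm}
\begin{proof}
We use \eqref{eq.two}. If $a_n=1$, then the middle term is zero. If $a_n=0$, then it is one dimensional and spanned by $\id_L\ot\theta$, by Lemma~\ref{lem.generator}. If some other $a_i$ is zero, then this class does not come from the first term, by Lemma~\ref{lem.obstructed}. The only weight left is $\varpi_1+\cdots+\varpi_{n-1}$, and for this weight the last term of \eqref{eq.two} is zero by Lemma~\ref{lem.unobstructed}.
\end{proof}

\begin{rem}
The two groups excluded from Theorem~\ref{thm.two} are the symmetric groups $\Sp_2(2)\cong S_3$ and $\Sp_4(2)\cong S_6$. Their Steinberg modules are projective. Each of their other irreducible modules stays irreducible on the alternating group, and inducing back gives a nonsplit self-extension. This completes the list for $p=2$.
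\end{rem}

\end{document}
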